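\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title{Distributional curvature beyond the Geroch--Traschen class,\\ with an application to cosmic strings}
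\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a class of bounded $W^{1,p}$ metrics, $1\le p\le 2$, which is given by the Geroch--Traschen regularity condition for $p=2$ and contains cosmic strings for $p<2$. In any dimension and signature, their Riemann, Einstein and scalar curvature densities exist as distributions, are stable under smooth approximation, and are the limits of the curvature densities of regularizations. The exponents are sharp; on surfaces, $BV$ or $H^{1/2}$ regularity suffices. As an application we extend Nigsch's theorem on the two-dimensional cone to curved strings with variable deficit angle. We also show that, above dimension two, this requires an additional condition on the smoothing kernels.
\end{abstract}

\section{Introduction}

Curvature depends nonlinearly on the metric, so it need not be defined when the metric is not smooth. Geroch and Traschen \cite{GT} showed that it is a distribution, depending continuously on $g$, if $g$ and $g^{-1}$ are locally bounded and $g\in H^1_\loc$. They also showed that it cannot then be concentrated in codimension two. Their class therefore misses the cone
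\begin{equation}\label{cone}
h=\ud r^2+\alpha^2r^2\,\ud\phi^2\qquad(0<\alpha<1),
\end{equation}
which is the cross-section of a straight cosmic string and belongs to $W^{1,p}_\loc$ only for $p<2$.

Clarke, Vickers and Wilson \cite{CVW} computed the curvature of \eqref{cone} in Colombeau's algebra. Coordinate invariance of the result was shown in \cite{VW}, and time-dependent strings were treated in \cite{Wil}. Nigsch \cite[Theorem 6.1]{Nig} carried out the calculation in a global framework of smoothing kernels and transport operators: for each of his test objects, the scalar curvature density of the regularized two-dimensional cone tends to $4\pi(1-\alpha)\delta$. A version for the straight string in four dimensions is stated, without a detailed proof, in \cite[Proposition 38]{NV2}.

Within linear distribution theory, Garfinkle \cite{Gar} defined a wider class of metrics that contains the straight string but has no stability theorem. He raised the questions of a suitable notion of convergence and of curved strings. Traschen \cite{Tra} treated branes whose singularity lies in a conformal factor of the two-dimensional normal metric. The lack of a stable extension has been read as evidence that the Geroch--Traschen class is the largest reasonable one \cite{SV}. Further related results are Christiansen's theorem on mollified piecewise flat metrics \cite{Chr}, the curvature densities of Regge metrics \cite{BG,GN,GNSW}, and the Gaussian curvature of $C^{0,\theta}$ metrics for $\theta>1/2$ \cite{CHI}.

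In this article we construct a stable extension. We call a bounded metric on an $n$-manifold \emph{$p$-regular} if $g\in W^{1,p}_\loc$ and there are, locally, $n-2$ pointwise independent smooth vector fields $X$ with
\[ \nabla X\in L^q_\loc,\qquad \frac1p+\frac1q=1,\quad 1\le p\le 2 . \]
Our main result, Theorem \ref{main}, says that
\[ R_{\mu\nu\kappa\lambda}/\sqrt{|\det g|},\qquad G^{\mu\nu}\,\ud V_g,\qquad \Scal\,\ud V_g \]
are then well-defined distributions. They are stable under smooth approximation, and they are the limits of the corresponding quantities for every regularization that we call \emph{tame}. The main point of the proof is that all products of two badly behaved derivatives of $g$ combine into an exact form. For a curved string $\Sigma$ with induced metric $\gamma$ and variable angle $2\pi\alpha$, in a curved ambient space, we obtain (Theorem \ref{string})
\[
\Scal\,\ud V_g=(\Scal\,\ud V_g)^{\reg}+4\pi(1-\alpha)\,\delta_\Sigma,\qquad
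G^{\mu\nu}\ud V_g=(G^{\mu\nu}\ud V_g)^{\reg}-2\pi(1-\alpha)\gamma^{\mu\nu}\delta_\Sigma .
\]

We also determine how far these statements can be pushed. For $n\ge3$ one can neither relax the relation between $p$ and $q$, nor use fewer vector fields, nor replace $W^{1,1}$ by $BV$ (Proposition \ref{sharp}). For $n=2$ one can go on to $BV$ and $H^{1/2}$ (Theorem \ref{surface}). Tameness is unnecessary for two-dimensional cones, but it cannot be dropped for strings: without it, every mass per unit length below the expected one occurs as a limit (Theorem \ref{anomaly}).

One correction is needed along the way. The six conditions imposed on test objects in \cite[Definitions 3.22 and 3.23]{Nig} turn out to be incompatible (Proposition \ref{empty}), so that Theorem 6.1 of that paper is vacuous as stated. We work with weaker conditions, which can be satisfied, and recover its intended content as a special case of Theorem \ref{string}.

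Section \ref{prelim} fixes notation and Section \ref{test} deals with test objects. Section \ref{regular} contains the theory of $p$-regular metrics, and Section \ref{surfaces} its refinement on surfaces. Conical metrics are treated in Section \ref{conical}.

\section{Preliminaries}\label{prelim}

Throughout, $M$ is a smooth manifold of dimension $n\ge2$ and $\e\in(0,1]$. Function spaces of tensor fields refer to components in smooth local frames. Estimates in a chart are meant locally uniformly and for small $\e$. By \emph{convergence in $L^\infty_\loc$} we always mean local uniform boundedness together with local convergence in measure.

\subsection{Metrics and curvature densities}

\begin{definition}\label{bounded}
A \emph{bounded metric} is a measurable symmetric $(0,2)$-tensor field $g$ with the following property. Near each point there is a smooth frame in which the matrix of $g$ lies almost everywhere in a compact convex set $\cK$ of nondegenerate symmetric matrices.
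\end{definition}

After shrinking the neighborhood, the same is true in any other smooth frame. Continuous semi-Riemannian metrics qualify, as do Riemannian metrics with $g,g^{-1}\in L^\infty_\loc$. Convexity serves to keep regularizations nondegenerate; compare the stability condition in \cite{SV}. By $\cU$ we denote an open convex neighborhood of $\cK$ consisting of nondegenerate symmetric matrices.

Let $g$ be smooth and let $X_1,\dots,X_n$ be a frame with dual frame $\theta^1,\dots,\theta^n$. Put $X^\flat=g(X,\cdot)$ and
\[ \omega_{\mu\nu}=g(X_\mu,\nabla X_\nu),\qquad \Omega_{\mu\nu}=g(X_\mu,R(\cdot,\cdot)X_\nu),\qquad R_{\mu\nu\kappa\lambda}=\Omega_{\mu\nu}(X_\kappa,X_\lambda). \]
The sign is such that $R_{1212}=K\det g$ on a surface of Gaussian curvature $K$. With the summation convention, the structure equations read
\begin{equation}\label{structure}
\ud g_{\mu\nu}=\omega_{\mu\nu}+\omega_{\nu\mu},\qquad
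\ud X_\nu^\flat=\omega_{\mu\nu}\wedge\theta^\mu,\qquad
\Omega_{\mu\nu}=\ud\omega_{\mu\nu}-g^{\kappa\lambda}\omega_{\kappa\mu}\wedge\omega_{\lambda\nu}.
\end{equation}
Koszul's formula $2g(\nabla_YX,Z)=(\mathcal L_Xg+\ud X^\flat)(Y,Z)$ shows that $g\mapsto\omega_{\mu\nu}$ is a \emph{linear} first order differential operator with smooth coefficients.

For a discontinuous metric the position of indices and the density weight matter. We use the following family of contravariant tensor densities (cf.\ \cite{Lab}). Let $0\le m\le n-2$ and $k=n-2-m$. For $m$-tuples of indices $I,J$ set
\begin{equation}\label{Em}
\bE_m(g)^{IJ}=\frac{\sgn(\mu,\nu,c,I)\,\sgn(\kappa,\lambda,c',J)}{4\,k!\,\det g}\,R_{\mu\nu\kappa\lambda}\,g_{c_1c_1'}\cdots g_{c_kc_k'}\,\ud V_g .
\end{equation}
Here $\sgn$ is the permutation symbol, and the sum runs over $\mu,\nu,\kappa,\lambda$ and the $k$-tuples $c,c'$. Then
\[ \bE_0=\tfrac12\Scal\,\ud V_g,\qquad \bE_1^{\mu\nu}=-G^{\mu\nu}\,\ud V_g\quad(n\ge3), \]
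where $G$ is the Einstein tensor. Up to sign, the components of $\bE_{n-2}$ are all the components of $R_{\mu\nu\kappa\lambda}/\sqrt{|\det g|}$.

Orient the domain of the frame by the frame. By \eqref{Em}, the pairing of $\bE_m(g)$ with a test tensor $\psi$ supported there is a finite sum of integrals
\begin{equation}\label{pairing}
\int|\det g|^{-1/2}\,\Omega_{\mu\nu}\wedge X^\flat_{c_1}\wedge\dots\wedge X^\flat_{c_k}\wedge\chi,\qquad \mu<\nu,\quad c_1,\dots,c_k\notin\{\mu,\nu\}.
\end{equation}
The $m$-forms $\chi$ depend pointwise linearly on $\psi$, and depend on $g$ only through the sign of $\det g$.

\subsection{Regularization}

We use the setting of \cite{Nig}. A smoothing kernel is given in a chart by a smooth function $\varphi(x,y)$, which defines the operator $\Phi u(x)=\int\varphi(x,y)u(y)\,\ud y$. A transport operator is a smooth family of linear maps $A(x,y)\colon T_yM\to T_xM$. A net $(A_\e)$ is \emph{admissible} if each of its derivatives is bounded near the diagonal, uniformly for small $\e$, and $A_\e(x,x)-\id=O(\e^l)$ in $C^\infty$ for all $l$. All nets of transport operators below are admissible. The regularization of $g$ by $(A_\e,\varphi_\e)$ is
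\begin{equation}\label{geps}
g_\e(x)=\int A_\e(y,x)^t\,g(y)\,A_\e(y,x)\,\varphi_\e(x,y)\,\ud y .
\end{equation}
Metric association of the scalar curvature, in the sense of \cite[Definition 5.12]{Nig}, means convergence of $\Scal(g_\e)\,\ud V_{g_\e}$ for all test objects. We state our results directly as convergence statements, so the quotient construction of the Colombeau algebra will not be needed.

\section{Test objects}\label{test}

\subsection{Conditions on smoothing kernels}

In \cite[Definitions 3.22 and 3.23]{Nig}, a test object is a net of kernels such that
\begin{enumerate}[label=(\roman*),nosep]
\item $\varphi_\e(x,y)=0$ for $|x-y|\ge C\e$;
\item $\Phi_\e\to\id$ in $L(\cD',\cD')$;
\item each continuous seminorm of $\Phi_\e$ in $L(\cD',C^\infty)$ is $O(\e^{-N})$ for some $N$;
\item $\Phi_\e-\id=O(\e^l)$ in $L(C^\infty,C^\infty)$ for all $l$;
\item $\int|\pd_x^\beta\varphi_\e(x,y)|\,\ud y=O(\e^{-|\beta|})$ for all $\beta$;
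\item $\int|\varphi_\e(x,y)|\,\ud y\to1$.
\end{enumerate}

\begin{proposition}\label{empty}
No net of kernels satisfies \textup{(i)}, \textup{(iv)} and \textup{(v)}.
\end{proposition}

\begin{proof}
Suppose that one does, in a chart around $0$. For $|\xi|\le1$ define measures by $\mu_\e^\xi(f)=\int f(y/\e)\varphi_\e(\e\xi,y)\,\ud y$. By (i) they are supported in a fixed ball. By (v) there is $L$ such that $\|\mu_\e^\xi\|\le L$ and $\|\mu_\e^\xi-\mu_\e^0\|\le L|\xi|$ in total variation. Applying (iv) to monomials gives $\mu^\xi_\e(y^\beta)=\xi^\beta+O(\e^{l-|\beta|})$ for all $l$. By the Weierstrass theorem, $\mu_\e^\xi(f)\to f(\xi)$ for every continuous $f$. Hence $|f(\xi)-f(0)|\le L|\xi|\sup|f|$ for all continuous $f$, which is false for small $\xi\ne0$.
\end{proof}

We therefore keep only a small part of (iv), and we put (v) into a form that does not tie the width of the kernel to $\e$.

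\begin{definition}\label{delta}
A net of smoothing kernels is a \emph{delta net} if
\begin{enumerate}[label=(D\arabic*),nosep]
\item $\varphi_\e(x,y)=0$ for $|x-y|\ge r_\e$, where $r_\e\to0$;
\item $\Phi_\e f\to f$ in $C^1$ for every smooth $f$;
\item $\int|\varphi_\e|\,\ud y\to1$;
\item $\int|x-y|\,|\pd_x\varphi_\e|\,\ud y=O(1)$, and $\int|\pd_x\varphi_\e|\,\ud y=O(\e^{-N})$ for some $N$.
\end{enumerate}
It is \emph{tame} if, in addition, there are radial nonincreasing functions $\Lambda_\e$ with $\|\Lambda_\e\|_{L^1}=O(1)$ such that
\begin{equation}\label{tame}
|\varphi_\e|+|x-y|\,|\pd_x\varphi_\e|+|(\pd_x+\pd_y)\varphi_\e|\le\Lambda_\e(x-y).
\end{equation}
\end{definition}

We may assume that $\Lambda_\e$ vanishes outside the ball of radius $r_\e$. The conditions do not depend on the chart. Indeed, a coordinate change $F$ replaces $\varphi_\e$ by $\varphi_\e(F(x),F(y))|\det DF(y)|$. When $\pd_x+\pd_y$ is applied to this, $\pd_x\varphi_\e$ occurs on its own only with the factor $DF(x)-DF(y)=O(|x-y|)$.

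Conditions (D1)--(D4) are formal consequences of (i)--(vi). Convolution with an ordinary nonnegative mollifier is a tame delta net. The next lemma shows that tameness is also compatible with all the conditions of \cite{Nig} except (v); mollifiers of a similar kind are used in \cite{SV}.

\begin{lemma}\label{mollifier}
Let $\rho\in\cD(B_1(0))$ be even and nonnegative with integral one. Let $\sigma=\e^N$ with $N\ge n+5$, and put $\rho_\sigma=\sigma^{-n}\rho(\cdot/\sigma)$. For small $\e$ there are $\tau_\e\in\cD(B_{2\e}(0))$ with $\int\tau_\e=0$ and $\|\tau_\e\|_{C^1}=o(\sigma)$ such that convolution with $\rho_\sigma+\tau_\e$ is a tame delta net satisfying \textup{(i)--(iv)} and \textup{(vi)}.
\end{lemma}

\begin{proof}
Choose $\psi^j\in\cD(B_1(0))$ with integral one and vanishing moments of orders $1,\dots,j$. Let $j=j(\e)\to\infty$ so slowly that $\|\psi^j\|_{C^{j+3}}\le1/\e$ for small $\e$. Put $\psi_\e=\e^{-n}\psi^{j}(\cdot/\e)$ and $\tau_\e=\psi_\e-\psi_\e*\rho_\sigma$. As $\rho$ is even,
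\[ \|\tau_\e\|_{C^1}\le C\sigma^2\|\psi_\e\|_{C^3}\le C\sigma^2\e^{-n-4}\le C\e\sigma . \]
This gives (vi), (D4) and \eqref{tame}. Condition (i) is clear, and (iii) holds because each derivative of the kernel grows polynomially in $1/\e$. Since
\[ \delta-(\rho_\sigma+\tau_\e)=(\delta-\psi_\e)*(\delta-\rho_\sigma), \]
the convolution reproduces polynomials of degree at most $j(\e)$, so (iv) follows from Taylor's formula. The same applies to the reflected kernel, and transposition gives (ii).
\end{proof}

All these properties are preserved when local operators are glued as $\sum_j\chi_j\Phi^j_\e$ with a partition of unity. Such nets thus exist on every manifold.

\subsection{Convergence of regularizations}

In a chart, write \eqref{geps} as $g_\e=T_\e g$, where
\[ T_\e u(x)=\int B_\e(x,y)u(y)\varphi_\e(x,y)\,\ud y,\qquad B_\e(x,y)u=A_\e(y,x)^tuA_\e(y,x). \]
Replacing $B_\e(x,y)$ by $B_\e(x,y)-B_\e(x,x)+\id$ changes $T_\e g$ by $o(1)$ in $C^1$, because of (D3), (D4) and admissibility. We will only ever estimate $g_\e$ and its first derivatives, so we assume from now on that $B_\e(x,x)=\id$.

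\begin{lemma}\label{basic}
For every delta net the following holds.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $g$ takes values in the compact convex set $\cK$ on an open set $U$, then $\dist(g_\e,\cK)\to0$ locally uniformly on $U$.
\item If $u$ is smooth on $U$, then $T_\e u\to u$ in $C^1(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $\int\varphi_\e\,\ud y$ and $\int|\varphi_\e|\,\ud y$ tend to $1$, and $B_\e=\id+O(r_\e)$ on the support of $\varphi_\e$. So $g_\e(x)$ differs by $o(1)$ from the mean of $g$ with weight $|\varphi_\e(x,\cdot)|$, and this mean lies in $\cK$.

(b) The functions $F(x,y)=B_\e(x,y)u(y)$ are uniformly bounded in $C^2$ near the diagonal, and $F(x,x)=u(x)$. Locally uniform convergence is then clear. By (D2) for affine functions,
\[ \int\pd_{x_j}\varphi_\e\,\ud y\to0,\qquad\int(y_l-x_l)\,\pd_{x_j}\varphi_\e\,\ud y\to\delta_{jl}. \]
Expand $F$ to first order about $y=x$. By (D4) the quadratic remainder contributes $O(r_\e)$, so $\int F\,\pd_{x_j}\varphi_\e\,\ud y=(\pd_{y_j}F)(x,x)+o(1)$. Moreover $\int(\pd_{x_j}F)\varphi_\e\,\ud y=(\pd_{x_j}F)(x,x)+o(1)$. The sum of the two is $\pd_ju(x)+o(1)$.
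\end{proof}

A radial nonincreasing function $\Lambda$ supported in a ball of radius $r$ is a superposition of indicator functions of balls. Hence
\begin{equation}\label{lebesgue}
\int\Lambda(x-y)|f(y)|\,\ud y\le\|\Lambda\|_{L^1}\sup_{s\le r}\frac1{|B_s|}\int_{B_s(x)}|f| .
\end{equation}
We use this in the following version of Friedrichs' lemma \cite{Fri}.

\begin{lemma}\label{friedrichs}
Let the delta net be tame, and let $P=a^j\pd_j+a^0$ have smooth matrix coefficients. Then $C_\e=PT_\e-\Phi_\e P$ is an integral operator whose kernel is bounded by $C\Lambda_\e(x-y)$. If $u\in L^\infty_\loc$, then $C_\e u$ is locally uniformly bounded and tends to zero almost everywhere. If moreover $Pu\in L^s_\loc$ with $1\le s\le\infty$, then $PT_\e u\to Pu$ in $L^s_\loc$.
\end{lemma}

\begin{proof}
Integration by parts shows that the kernel of $C_\e$ is
\[ \bigl(a^j(x)B_\e(x,y)-a^j(y)\bigr)\pd_{x_j}\varphi_\e+a^j(y)(\pd_{x_j}+\pd_{y_j})\varphi_\e+O(1)\varphi_\e . \]
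The first bracket is $O(|x-y|)$, so \eqref{tame} gives the bound. By Lemma \ref{basic}, $C_\e$ tends to zero locally uniformly on constant functions. Writing $u=u(x)+(u-u(x))$ and using \eqref{lebesgue}, we get $C_\e u(x)\to0$ at each Lebesgue point $x$ of $u$.

It remains to see that $\Phi_\e f\to f$ in $L^s_\loc$ for $f\in L^s_\loc$. For $s<\infty$ this follows from Young's inequality, (D2) and the density of smooth functions. For $s=\infty$ it follows from \eqref{lebesgue}.
\end{proof}

\section{\texorpdfstringfallback}\label{regular}
\vspace{-2.6em}\noindent\hspace{2.2em}{\Large\bfseries The curvature of $p$-regular metrics}\medskip

\begin{definition}\label{pregular}
Let $1\le p\le2$ and $1/p+1/q=1$. A bounded metric $g$ is \emph{$p$-regular} if $g\in W^{1,p}_\loc$ and each point has a neighborhood with pointwise linearly independent smooth vector fields $X_3,\dots,X_n$ such that $\nabla X_a\in L^q_\loc$ for $a=3,\dots,n$.
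\end{definition}

Equivalently, $\mathcal L_{X_a}g$ and $\ud X_a^\flat$ belong to $L^q_\loc$. For $p=2$ any vector fields will do, and we get the regularity condition of Geroch and Traschen. For $n=2$ no vector fields are required. The span of the $X_a$ need not be integrable, and $g$ may be degenerate on it.

\subsection{The structure of the curvature}

Fix a frame $X_1,\dots,X_n$ on a chart domain $U$, and an open convex set $\cU$ of nondegenerate symmetric matrices. In this subsection $g$ is any smooth metric on $U$ with values in $\cU$. The indices $i,j$ range over $1,2$, and $a,b$ range over $3,\dots,n$.

We call a linear combination of the forms $\omega_{\mu b}$ \emph{good}. By \eqref{structure}, $\ud g_{ab}$ is good. We call an expression \emph{reduced} if it is a finite sum of terms
\begin{equation}\label{reduced}
F(x,g(x))\,u\,v,\qquad F\in C^\infty(U\times\cU),
\end{equation}
where $u$ is either $1$ or a component of some $\ud g_{\mu\nu}$, and $v$ is either $1$ or a component of some $\omega_{\mu b}$. A form is reduced if its components are. In particular, the product of a good form with a form that is affine in the first derivatives of $g$ is reduced.

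The next lemma extends the classical fact that the curvature form of a surface is locally exact. The idea of isolating a two-dimensional curvature density also underlies \cite{Tra}.

\begin{lemma}\label{exact}
There is a $1$-form $\eta(g)$, affine in the first derivatives of $g$ with coefficients in $C^\infty(U\times\cU)$, such that
\[ |\det g|^{-1/2}\,\Omega_{12}-\ud\eta(g) \]
is reduced. If $n=2$, this difference vanishes. If in addition the frame is a coordinate frame, then $\eta(g)$ is linear in $\pd g$ with coefficients depending only on $g$.
\end{lemma}

\begin{proof}
Let $H_{\mu\nu}$ be the coordinates on $\cU$, let $(H^{\mu\nu})$ be the inverse matrix, and put $w=|\det H|^{-1/2}$. Define forms on $\cU$ by
\[ \pi_{ij}=\tfrac12\ud H_{ij},\qquad\pi_{aj}=\ud H_{aj},\qquad\pi_{\mu b}=0,\qquad \Pi_{\mu\nu}=-H^{\kappa\lambda}\pi_{\kappa\mu}\wedge\pi_{\lambda\nu}. \]
The matrix $\Pi$ is antisymmetric, and only $\Pi_{12}=-\Pi_{21}$ can be nonzero. The $1$-form $\tau=H^{1\kappa}\pi_{\kappa1}+H^{2\kappa}\pi_{\kappa2}$ satisfies
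\begin{equation}\label{tau}
\tau=\tfrac12H^{\mu\nu}\ud H_{\mu\nu}-\tfrac12H^{ab}\ud H_{ab}=-\ud\log w-\tfrac12H^{ab}\ud H_{ab}.
\end{equation}

We first show that $w\Pi_{12}$ is closed on each slice of $\cU$ on which the block $(H_{ab})$ is constant. On such a slice $\ud H=\pi+\pi^t$ and $\ud\pi=0$. Differentiating $\Pi=-\pi^t\wedge H^{-1}\pi$ gives
\[ \ud\Pi=-\pi^t\wedge H^{-1}(\pi+\pi^t)H^{-1}\wedge\pi=\Pi\wedge H^{-1}\pi+\pi^tH^{-1}\wedge\Pi . \]
The $(1,2)$ entry of this identity is $\ud\Pi_{12}=\tau\wedge\Pi_{12}$. By \eqref{tau}, $\ud(w\Pi_{12})=0$ on the slice.

The slices are convex. Using a partition of unity we can choose a base point in each of them, depending smoothly on $(H_{ab})$. The homotopy formula of the Poincar\'e lemma, applied along the segments to these base points, gives a smooth $1$-form $\vartheta$ on $\cU$ such that $\ud\vartheta-w\Pi_{12}$ vanishes on every slice. This difference therefore lies in the ideal generated by the $\ud H_{ab}$.

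Now pull everything back by $g\colon U\to\cU$, keeping the same letters, and put $s=\frac12(\omega_{12}-\omega_{21})$. By the first equation in \eqref{structure}, $\ud\omega_{12}=\ud s$, and modulo good forms
\[ \omega_{\kappa1}=\pi_{\kappa1}-\delta_{\kappa2}\,s,\qquad\omega_{\lambda2}=\pi_{\lambda2}+\delta_{\lambda1}\,s . \]
Write $\equiv$ for equality modulo reduced forms. The third equation in \eqref{structure} and \eqref{tau} give
\[ \Omega_{12}\equiv\ud s-\tau\wedge s+\Pi_{12}\equiv\ud s+\ud\log w\wedge s+\Pi_{12}. \]
Hence $w\Omega_{12}\equiv\ud(ws)+w\Pi_{12}\equiv\ud(ws+\vartheta)$, and we take $\eta=ws+\vartheta$. For $n=2$ there are no good forms and all these congruences are equalities. In a coordinate frame, $s$ is linear in $\pd g$ with constant coefficients.
\end{proof}

\begin{proposition}\label{weakform}
For $0\le m\le n-2$ and each test tensor $\psi$ supported in $U$ there is a reduced expression $L_\psi$, whose coefficients are linear in $\psi$ and its first derivatives, such that
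\[ \langle\bE_m(g),\psi\rangle=\int_UL_\psi(g)\,\ud x \]
for all smooth metrics $g$ with values in $\cU$.
\end{proposition}

\begin{proof}
Consider one of the integrals \eqref{pairing}, and put $W=X^\flat_{c_1}\wedge\dots\wedge X^\flat_{c_k}\wedge\chi$ and $w=|\det g|^{-1/2}$. The components of $W$ and $wW$ are smooth functions of $(x,g)$.

If $\nu\ge3$, then by \eqref{structure} and Stokes' theorem the integral equals
\[ \int\omega_{\mu\nu}\wedge\ud(wW)-\int g^{\kappa\lambda}\omega_{\kappa\mu}\wedge\omega_{\lambda\nu}\wedge wW . \]
Both integrands are reduced, because $\omega_{\mu\nu}$ and $\omega_{\lambda\nu}$ are good.

Otherwise $(\mu,\nu)=(1,2)$, and then all $c_l\ge3$. By Lemma \ref{exact} the integral equals $\int\eta\wedge\ud W$ plus the integral of a reduced form. Each term of $\ud W$ contains either $\ud\chi$ or one factor $\ud X^\flat_{c_l}=\omega_{\kappa c_l}\wedge\theta^\kappa$, and no other derivative of $g$. So $\eta\wedge\ud W$ is reduced as well.
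\end{proof}

\subsection{Stability and regularization}

\begin{theorem}\label{main}
Let $g$ be a $p$-regular metric of any signature, and let $0\le m\le n-2$. There is a unique tensor distribution $\bE_m(g)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every tame delta net and every admissible net of transport operators,
\[ \bE_m(g_\e)\to\bE_m(g)\qquad\text{in }\cD' . \]
\item Let $X_1,\dots,X_n$ be a frame on a chart domain $U$, with $X_3,\dots,X_n$ as in Definition \ref{pregular}. Let $g^{(l)}$ be smooth metrics on $U$ whose matrices lie in one compact convex set of nondegenerate matrices. If
\[ g^{(l)}\to g\ \text{ in }W^{1,p}_\loc\qquad\text{and}\qquad\nabla^{(l)}X_a\to\nabla X_a\ \text{ in }L^q_\loc\quad(a\ge3), \]
then $\bE_m(g^{(l)})\to\bE_m(g)$ in $\cD'(U)$.
\end{enumerate}
This distribution has order at most one, and it is given by \eqref{Em} where $g$ is smooth.
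\end{theorem}

For $p=2$, results of type (b) go back to \cite{GT} and results of type (a) to \cite{SV}.

\begin{proof}
Take a frame as in (b) on a set $U$ where $g$ has values in a compact convex set $\cK\subset\cU$. In each term \eqref{reduced} we have $u\in L^p_\loc$, $v\in L^q_\loc$ and $F(x,g)\in L^\infty_\loc$. So $\psi\mapsto\int L_\psi(g)\,\ud x$ is a distribution of order at most one on $U$.

Suppose that the $g^{(l)}$ satisfy the hypotheses of (b) and have values in a compact subset of $\cU$. Then $g^{(l)}\to g$ boundedly and locally in measure, and consequently $\omega_{\mu b}(g^{(l)})\to\omega_{\mu b}(g)$ in $L^q_\loc$. In each term \eqref{reduced} the product $uv$ converges in $L^1_\loc$, and the factor $F$ converges boundedly and locally in measure. By Proposition \ref{weakform},
\begin{equation}\label{limit}
\langle\bE_m(g^{(l)}),\psi\rangle\to\int L_\psi(g)\,\ud x .
\end{equation}

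Now let $g_\e$ be a tame regularization. By Lemma \ref{basic}(a), on any relatively compact part of $U$ it takes values in a compact subset of $\cU$ for small $\e$. Apply Lemma \ref{friedrichs} to the identity and the partial derivatives with $s=p$, and to the linear operators $g\mapsto\omega_{\mu b}$ with $s=q$. This yields the convergences just used, so \eqref{limit} holds for $g_\e$.

Tame regularizations exist and do not refer to the frame or to $\cU$. Hence the right hand side of \eqref{limit} depends on neither, and these local distributions glue to a global one satisfying (a). In the situation of (b), the limit $g$ has values in the same compact convex set as the $g^{(l)}$. Choosing $\cU$ around this set, we obtain (b) from \eqref{limit}. The last assertion follows by taking a constant sequence.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{sharp}
Let $n\ge3$, and let $g_\e$ denote convolution with a nonnegative mollifier. In each of the following cases there is a bounded Riemannian metric on $\bR^n$ for which $\Scal(g_\e)\,\ud V_{g_\e}$ has no limit in $\cD'$:
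\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $g\in W^{1,p}_\loc$ and $n-2$ coordinate fields satisfy $\nabla X\in L^q_\loc$, where $1\le p\le q$ are any given exponents with $1/p+1/q>1$;
\item $g\in W^{1,p}_\loc$ for all $p<2$, and $n-3$ coordinate fields are parallel;
\item $g\in BV_\loc$, and $n-2$ coordinate fields satisfy $\mathcal L_Xg,\ \ud X^\flat\in L^\infty_\loc$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be the product of $\ud x^2+u(x)^2\ud y^2+v(x)^2\ud z^2$ with Euclidean $\bR^{n-3}$. The coordinate fields of the second factor are parallel, and the regularity of $\nabla\pd_z$ is that of $v'$. The metric $g_\e$ has the same form, with $u_\e^2$ and $v_\e^2$ the mollifications of $u^2$ and $v^2$. Its scalar curvature density is
\[ -2(u_\e v_\e)''+2u_\e'v_\e' . \]
The first term converges in $\cD'$, so only the second one matters.

For (a), choose $s$ with $1-1/p<s<1/q$ and put $u=1+x_+^s$, $v=1+x_+^{1-s}$. Then $u'\in L^p_\loc$ and $v'\in L^q_\loc$. The functions $u_\e'v_\e'$ are nonnegative and tend to $s(1-s)/x$ for $x>0$. By Fatou's lemma their integrals over any neighborhood of $0$ tend to infinity. Taking $s=1/2$ gives (b).

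For (c), put $u=1+1_{x>0}$ and $v^2=1+\int_0^x\beta$. Here $|\beta|\le1$, $\beta$ is supported in $[-\frac12,\frac12]$, and $\beta(x)=\sin\log|\log|x||$ near $0$. Then $u_\e'\ge0$ has integral one and is supported where $|x|\le C\e$. Since $\beta(\e\xi)-\beta(\e)\to0$ for each $\xi\ne0$, we have $v_\e'=\frac12\beta(\e)+o(1)$ uniformly there. So $u_\e'v_\e'-\frac12\beta(\e)\delta\to0$, while $\beta(\e)$ has no limit.
\end{proof}

\section{Surfaces}\label{surfaces}

For $n=2$, Theorem \ref{main} covers all bounded metrics in $W^{1,1}_\loc$. In contrast to Proposition \ref{sharp}(c), jumps can be allowed here too.

\begin{theorem}\label{surface}
Let $n=2$, and let $g$ be a bounded metric in $H^{1/2}_\loc$ or in $BV_\loc$. Then $K(g_\e)\,\ud V_{g_\e}$ converges in $\cD'$ for every tame delta net. The limit depends neither on the net nor on the transport operators.
\end{theorem}

The two parts of the proof follow familiar ideas, from the theory of distributional Jacobians (cf.\ \cite{BN}) and from Vol'pert's calculus of $BV$ functions \cite{Vol}.

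\begin{proof}
In a small chart, Lemma \ref{exact} gives $K(g_\e)\,\ud V_{g_\e}=\pm\ud\eta(g_\e)$. The components of $\eta(g_\e)$ are sums of terms $\lambda(g_\e)[\pd g_\e]$, where $\lambda$ is a smooth $1$-form on $\cU$ and $\pd$ is a coordinate derivative. It suffices to show that each such term has a limit in $\cD'$ that is independent of the regularization. By Lemma \ref{basic}(a) we may assume that all metrics below have values in a fixed compact convex subset of $\cU$. Let $\psi$ be a test function.

\emph{The case $g\in H^{1/2}_\loc$.} Let $\zeta$ be a cutoff function. By Lemma \ref{friedrichs} and Young's inequality, the operators $\zeta T_\e$ are uniformly bounded on $L^2$ and on $H^1$, and hence on $H^{1/2}$ by interpolation. By Lemma \ref{basic}(b) and density, $g_\e\to g$ in $H^{1/2}_\loc$. Thus $\pd g_\e\to\pd g$ strongly in $H^{-1/2}_\loc$. As $\lambda$ is Lipschitz on the values in question, $\psi\lambda(g_\e)$ is bounded in $H^{1/2}$. It converges to $\psi\lambda(g)$ in $L^2$, and therefore weakly in $H^{1/2}$. So $\int\psi\lambda(g_\e)[\pd g_\e]\to\langle\pd g,\psi\lambda(g)\rangle$.

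\emph{The case $g\in BV_\loc$.} Let $u=g_\e$ and $v=g'_{\e'}$ come from two tame regularizations, possibly the same one. We show that
\[ \int\psi\bigl(\lambda(u)[\pd u]-\lambda(v)[\pd v]\bigr)\to0\qquad(\e,\e'\to0), \]
which gives both existence and independence of the limit. With $u_t=v+t(u-v)$ we have
\[ \frac{\ud}{\ud t}\,\lambda(u_t)[\pd u_t]=\pd\bigl(\lambda(u_t)[u-v]\bigr)+\ud\lambda(u_t)[u-v,\pd u_t]. \]
After integration by parts the first term contributes $o(1)$, since $u-v\to0$ in $L^1_\loc$. The second is bounded by $C|(u-v)\wedge\pd u|+C|(u-v)\wedge\pd v|$, the wedge product being taken in the space of symmetric matrices. By symmetry it is enough to treat $(u-v)\wedge\pd u$.

Write $\pd g=e\,\mu$ with $\mu=|\pd g|$ and $|e|=1$. Let $\Lambda$ be the sum of the majorants in \eqref{tame} for $u$ and $v$. By Lemma \ref{friedrichs}, $\pd u=\Phi_\e(e\mu)+o(1)$ in $L^1_\loc$. Hence, for a compact neighborhood $Q$ of the support of $\psi$,
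\[ \int|\psi|\,|(u-v)\wedge\pd u|\le C\int_QJ\,\ud\mu+o(1),\qquad J(y)=\int\Lambda(x-y)\,|(u-v)(x)\wedge e(y)|\,\ud x . \]
The functions $J$ are uniformly bounded. By \cite[Lemma 3.76 and Theorem 3.78]{AFP}, at $\mu$-almost every $y$ either $g$ has an approximate limit, or it has approximate one-sided limits $g^\pm$ with $g^+-g^-$ parallel to $e(y)$. In both cases there is a constant $c$ such that the means of $f=|g\wedge e(y)-c|$ over balls centered at $y$ tend to zero with the radius.

As in Lemma \ref{basic}(a), both $|u\wedge e(y)-c|$ and $|v\wedge e(y)-c|$ are at most $\Lambda*f+o(1)$. So $J(y)\le2(\Lambda*\Lambda*f)(y)+o(1)$. The function $\Lambda*\Lambda$ is radial and nonincreasing, with bounded integral and shrinking support. Thus \eqref{lebesgue} gives $J(y)\to0$, and dominated convergence completes the proof.
\end{proof}

\begin{remark}
The first part of the proof shows that $K\,\ud V$ is continuous under $H^{1/2}_\loc$ convergence of metrics with values in a fixed $\cK$. The exponent $1/2$ cannot be lowered in this statement. On $|x|<1$ take $u^2\ud x^2+v^2\ud y^2$ with
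\[ 1/u=1+tx\cos lx,\qquad v=1+t\sin lx,\qquad t=l^{-1/2}\log l . \]
As $l\to\infty$ these metrics tend to the Euclidean one in $C^{0,s}$ for all $s<1/2$. However, their curvature densities are $-(v'/u)'=-\frac12(\log l)^2+o(1)$ in $\cD'$.
\end{remark}

\section{Conical metrics}\label{conical}

\subsection{The curvature of a string}

\begin{definition}\label{defcone}
Let $\Sigma\subset M$ be a closed embedded submanifold of codimension two, and let $0<\varsigma\le1$. A semi-Riemannian metric $g$, smooth on $M\setminus\Sigma$, is \emph{conical along $\Sigma$} if each point of $\Sigma$ has coordinates $(x,z)\in\bR^2\times\bR^{n-2}$ in which $\Sigma=\{x=0\}$ and
\[ g=\ud r^2+\alpha(z)^2r^2\ud\phi^2+\gamma_{ab}(z)\,\ud z^a\ud z^b+w,\qquad|\pd^\beta w|\le Cr^{\varsigma-|\beta|}\quad(|\beta|\le2). \]
Here $(r,\phi)$ are polar coordinates for $x$, the function $\alpha>0$ is smooth, and $\gamma$ is smooth and nondegenerate. The bounds refer to components and derivatives in the coordinates $(x,z)$.
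\end{definition}

This includes the edge-cone metrics of \cite{AL}. The error term allows for extrinsic curvature of $\Sigma$ and for twisting of its normal bundle. We extend $\gamma^{ab}$ by zero to a tensor $\gamma^{\mu\nu}$ along $\Sigma$, and we put $\langle\delta_\Sigma,f\rangle=\int_\Sigma f\,\ud V_\gamma$.

\begin{theorem}\label{string}
Let $g$ be conical along $\Sigma$. Then $g$ is $p$-regular for some $p<2$. Its classical curvature densities $\bE_m^{\reg}$ on $M\setminus\Sigma$ are locally integrable on $M$, and
\begin{equation}\label{formula}
\bE_m(g)^{IJ}=(\bE_m^{\reg})^{IJ}+2\pi(1-\alpha)\,\det\bigl(\gamma^{I_lJ_{l'}}\bigr)_{l,l'=1}^m\,\delta_\Sigma ,
\end{equation}
where the determinant is $1$ for $m=0$. We have $\bE_m(g_\e)\to\bE_m(g)$ for every tame delta net and, if $n=2$, for every delta net.
\end{theorem}

The cases $m=0$ and $m=1$ are the formulas in the introduction. For the metric \eqref{cone} we obtain $\Scal(g_\e)\,\ud V_{g_\e}\to4\pi(1-\alpha)\delta$ for all delta nets, which is the conclusion of \cite[Theorem 6.1]{Nig}. For this we need one more estimate.

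\begin{lemma}\label{W11}
If $g$ is conical, then $g_\e\to g$ in $W^{1,1}_\loc$ for every delta net.
\end{lemma}

\begin{proof}
Work in the coordinates of Definition \ref{defcone}. Since $g$ is bounded and $|\pd g|\le C/r$, we have $|g(Q)-g(P)|\le C|P-Q|/r(P)$ for points $P,Q\notin\Sigma$. (Use the mean value theorem if $|P-Q|\le r(P)/2$, and boundedness otherwise.) With $c=g(P)$ regarded as a constant,
\[ \pd g_\e(P)=\pd(T_\e c)(P)+\int\pd_P(B_\e\varphi_\e)(P,Q)\,\bigl(g(Q)-c\bigr)\,\ud Q . \]
The first term is $o(1)$ by Lemma \ref{basic}(b). The second is $O(1/r(P))$ by (D3) and (D4). Off $\Sigma$ we have $g_\e\to g$ in $C^1$, again by Lemma \ref{basic}(b), so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{string}]
Work near a point $z_0\in\Sigma$. Fix a smooth $\zeta\colon[0,\infty)\to[0,1]$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. For small $\ell>0$ put
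\[ f=r\bigl(1+(\alpha(z)-1)\zeta(r/\ell)\bigr),\qquad h^\ell=\ud r^2+f^2\ud\phi^2,\qquad g^\ell=h^\ell+\gamma+\zeta(r/\ell)\,w . \]
Then $g^\ell$ is smooth, and it equals $g$ for $r\ge\ell$. The Cartesian matrix of $h^\ell$ has eigenvalues $1$ and $(f/r)^2$. On a small neighborhood of $z_0$, the matrices of $g$ and all $g^\ell$ are therefore close to a set $\{h\oplus\gamma(z_0):C^{-1}\le h\le C\}$. So they lie in one compact convex set of nondegenerate matrices.

Take $X_a=\pd/\pd z^a$. Every term of the Christoffel symbols $\omega_{\mu a}$ contains either a $z$-derivative or a metric component with a $z$-index. Hence, uniformly in $\ell$,
\[ |\pd g^\ell|\le Cr^{-1},\qquad|\omega_{\mu a}(g^\ell)|\le Cr^{\varsigma-1}. \]
Choose $2<q<\infty$ with $(1-\varsigma)q<2$, and let $p<2$ be its conjugate. The two majorants lie in $L^p_\loc$ and $L^q_\loc$, respectively. By dominated convergence $g$ is $p$-regular and the $g^\ell$ satisfy the hypotheses of Theorem \ref{main}(b). Thus $\bE_m(g)=\lim_{\ell\to0}\bE_m(g^\ell)$.

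To compute this limit, put $\varrho=\max(r,\ell)$. At a point $(x,z)$, compare $g^\ell$ with the product metric $h^\ell(\cdot,z)\oplus\gamma(z)$ in which $z$ is frozen. For $l\le2$, the derivatives of order $l$ of both metrics are $O(\varrho^{-l})$, and they differ by $O(\varrho^{\varsigma-l})$. The curvature is a sum of terms linear in $\pd^2g$ and terms quadratic in $\pd g$, with coefficients smooth in $g$. The only independent curvature component of the product is $R_{1212}=K(h^\ell)\det h^\ell$. So \eqref{Em} gives
\[ \bE_m(g^\ell)^{IJ}=K(h^\ell)\,\det\bigl(\gamma^{I_lJ_{l'}}\bigr)\,\ud V_{h^\ell}\,\ud V_\gamma+O(\varrho^{\varsigma-2}). \]
For $r>\ell$ we have $K(h^\ell)=0$. This shows that $\bE_m^{\reg}=O(r^{\varsigma-2})$ is locally integrable. On $r<\ell$ the error term has integral $O(\ell^{\varsigma})$. Finally, $K(h^\ell)\,\ud V_{h^\ell}=-\pd_r^2f\,\ud r\,\ud\phi$ is supported in $r\le\ell$ and has bounded total variation. For each $z$ its integral is
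\[ -2\pi\bigl(\pd_rf|_{r=\ell}-\pd_rf|_{r=0}\bigr)=2\pi(1-\alpha(z)). \]
This proves \eqref{formula}.

Convergence for tame nets is Theorem \ref{main}(a). If $n=2$, Lemmas \ref{basic}(a) and \ref{W11} allow us to apply Theorem \ref{main}(b) with $p=1$ to any delta net.
\end{proof}

\subsection{Kernels that are not tame}

It is natural to expect that Theorem \ref{string} holds for all delta nets in every dimension. We show that this is false, and we identify the defect exactly for the straight string
\[ g=-\ud t^2+\ud z^2+h\quad\text{on }\bR^4, \]
where $h$ is the cone \eqref{cone} in the variable $x\in\bR^2$. We take $A_\e=\id$ and a delta net with $\int\varphi_\e\,\ud y=1$. Then $g_\e=-\ud t^2+\ud z^2+h_\e$, where $h_\e$ may depend on $t$ and $z$. Write $v_\e=\sqrt{\det h_\e}$, and let $|\cdot|$ be the Frobenius norm of the Cartesian matrix.

\begin{theorem}\label{anomaly}
\begin{enumerate}[label=\textup{(\alph*)}]
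\item For every such delta net,
\begin{equation}\label{defect}
G^{tt}(g_\e)\,v_\e+\frac{|\pd_th_\e|^2+|\pd_zh_\e|^2}{8v_\e}\ \longrightarrow\ 2\pi(1-\alpha)\,\delta_\Sigma\qquad\text{in }\cD'.
\end{equation}
In particular, the energy density $G^{tt}(g_\e)v_\e$ tends to $2\pi(1-\alpha)\delta_\Sigma$ if and only if $\pd_th_\e$ and $\pd_zh_\e$ tend to zero in $L^2_\loc$.
\item For every real $c\le2\pi(1-\alpha)$ there is such a delta net, satisfying also \textup{(i)--(iv)} and \textup{(vi)}, for which $G^{tt}(g_\e)v_\e\to c\,\delta_\Sigma$ and $\Scal(g_\e)v_\e\to2c\,\delta_\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We drop the index $\e$ for a moment. The Gauss equation for the slices $t=\mathrm{const}$ and the formula for the scalar curvature of $\ud z^2+h$ read
\[ 2G^{tt}=\Scal(\ud z^2+h)+\frac{\det\pd_th}{2v^2},\qquad\Scal(\ud z^2+h)=2K(h)-\frac{2\pd_z^2v}{v}+\frac{\det\pd_zh}{2v^2}. \]
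The Cartesian matrix of the cone has constant trace $1+\alpha^2$, and hence so does $h_\e$. Thus $\pd_th_\e$ and $\pd_zh_\e$ are trace-free. A trace-free symmetric $2\times2$ matrix $S$ has $\det S=-\frac12|S|^2$. So the left hand side of \eqref{defect} equals
\[ K(h_\e)v_\e-\pd_z^2v_\e . \]
The last term tends to zero in $\cD'$, because $v_\e\to\alpha$ in $L^1_\loc$. By Lemma \ref{exact} in the $x$-plane, $K(h_\e)v_\e\,\ud x^1\wedge\ud x^2=\ud_x\eta(h_\e)$. By Lemmas \ref{basic}(a) and \ref{W11}, $\eta(h_\e)\to\eta(h)$ in $L^1_\loc(\bR^4)$. The two-dimensional case of Theorem \ref{string} gives $\ud_x\eta(h)=2\pi(1-\alpha)\delta$. This proves \eqref{defect}. The criterion follows because the second term in \eqref{defect} is nonnegative and $v_\e$ is locally bounded above and away from zero.

(b) Apply Lemma \ref{mollifier} in the plane, with $\sigma=\e^7$, to some $\rho$ and to $4\rho(2\,\cdot)$. Let $\Phi^1_\e$ and $\Phi^2_\e$ be the two resulting convolutions, acting in $x$. Let $\Psi_\e$ be the first of them, acting in $(t,z)$. For $\kappa\ge0$ put
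\[ \Phi_\e=\bigl(\chi_\e\Phi^1_\e+(1-\chi_\e)\Phi^2_\e\bigr)\Psi_\e,\qquad\chi_\e(z)=\sin^2(\kappa z/\sigma). \]

The kernel has integral one. Conditions (i), (iii), (iv) and (vi) are inherited from Lemma \ref{mollifier}, since $0\le\chi_\e\le1$ and the derivatives of $\chi_\e$ grow polynomially in $1/\e$. As $\chi_\e$ commutes with convolution in $x$, the transpose of $\Phi_\e$ is
\[ {}^t\Psi_\e\bigl({}^t\Phi^2_\e+\chi_\e({}^t\Phi^1_\e-{}^t\Phi^2_\e)\bigr). \]
The difference ${}^t\Phi^1_\e-{}^t\Phi^2_\e$ is $O(\e^l)$ on bounded subsets of $\cD$ for every $l$, and (ii) follows. For (D4), consider first the part of the kernel containing no factor $\tau_\e$. It is supported within distance $O(\sigma)$ of the diagonal, and its first derivatives have $L^1$ norm $O(\sigma^{-1})$. The first derivatives of the remaining part have $L^1$ norm $o(\sigma)\,O(\sigma^{-1})=o(1)$. So we have a delta net.

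Let $H=h*\rho$, a smooth matrix function with eigenvalues in $[\alpha^2,1]$. Since $h$ is homogeneous of degree zero, we have, uniformly,
\begin{align*}
h_\e&=\sin^2(\kappa z/\sigma)\,H(x/\sigma)+\cos^2(\kappa z/\sigma)\,H(2x/\sigma)+o(1),\\
\pd_zh_\e&=\frac\kappa\sigma\,\sin(2\kappa z/\sigma)\,D(x/\sigma)+o(1),\qquad D(\xi)=H(\xi)-H(2\xi),
\end{align*}
while $\pd_th_\e=0$. As $\rho$ is even, $H(\xi)-h(\xi)=O(|\xi|^{-2})$ at infinity, so $D\in L^2(\bR^2)$. Moreover $D\not\equiv0$. Otherwise $H$ would be constant by continuity at $0$, whereas it is asymptotic to the nonconstant $h$. Substituting $x=\sigma\xi$ and averaging over the fast oscillation in $z$, we find
\[ \frac{|\pd_zh_\e|^2}{8v_\e}\to\kappa^2c_0\,\delta_\Sigma,\qquad c_0=\frac1{8\pi}\int_0^\pi\!\!\int_{\bR^2}\frac{\sin^2(2s)\,|D(\xi)|^2\,\ud\xi\,\ud s}{\sqrt{\det\bigl(H(\xi)\sin^2s+H(2\xi)\cos^2s\bigr)}}>0 . \]
Choose $\kappa$ so that $2\pi(1-\alpha)-\kappa^2c_0=c$, and apply (a). Since $g_\e$ is the product of $-\ud t^2$ with a fixed three-dimensional metric, $\Scal(g_\e)=2G^{tt}(g_\e)$.
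\end{proof}

The construction in (b) uses only one spacelike direction along the string, so it applies to the scalar curvature in every dimension $n\ge3$. The defect in \eqref{defect} is a concentrated form of the backreaction of high-frequency oscillations \cite{Bur}. Geroch and Traschen \cite{GT} had already observed that the mass of a string depends on the family of smooth metrics approximating it. In their example the metric along the string is altered inside the core, whereas here the dependence arises from linear smoothing of one fixed metric.

Finally, the nets in (b) have the four properties demanded of smoothing operators in \cite[Section 3]{NV1}: localization, approximation of smooth functions, moderate growth, and convergence on distributions. These properties alone therefore do not give the straight string a distributional Einstein density. A four-dimensional result in the spirit of \cite[Proposition 38]{NV2} needs a further condition on the kernels, and by Theorem \ref{string} tameness is enough.

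\begin{thebibliography}{GNSW}

\bibitem[AFP]{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[AL]{AL} M.~Atiyah, C.~LeBrun, Curvature, cones and characteristic numbers, \emph{Math. Proc. Cambridge Philos. Soc.} 155 (2013).

\bibitem[BG]{BG} Y.~Berchenko-Kogan, E.~S.~Gawlik, Finite element approximation of the Levi-Civita connection and its curvature in two dimensions, arXiv:2111.02512.

\bibitem[BN]{BN} H.~Brezis, H.-M.~Nguyen, The Jacobian determinant revisited, \emph{Invent. Math.} 185 (2011).

\bibitem[Bur]{Bur} G.~A.~Burnett, The high-frequency limit in general relativity, \emph{J. Math. Phys.} 30 (1989).

\bibitem[CHI]{CHI} W.~Cao, J.~Hirsch, D.~Inauen, Isometric immersions and weak solutions to the Darboux equation, arXiv:2508.05230.

\bibitem[Chr]{Chr} S.~H.~Christiansen, Exact formulas for the approximation of connections and curvature, arXiv:1307.3376.

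\bibitem[CVW]{CVW} C.~J.~S.~Clarke, J.~A.~Vickers, J.~P.~Wilson, Generalised functions and distributional curvature of cosmic strings, \emph{Class. Quantum Grav.} 13 (1996), 2485--2498.

\bibitem[Fri]{Fri} K.~O.~Friedrichs, The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944).

\bibitem[Gar]{Gar} D.~Garfinkle, Metrics with distributional curvature, arXiv:gr-qc/9906053.

\bibitem[GN]{GN} E.~S.~Gawlik, M.~Neunteufel, Finite element approximation of the Einstein tensor, arXiv:2310.18802.

\bibitem[GNSW]{GNSW} J.~Gopalakrishnan, M.~Neunteufel, J.~Sch\"oberl, M.~Wardetzky, Generalizing Riemann curvature to Regge metrics, arXiv:2311.01603.

\bibitem[GT]{GT} R.~Geroch, J.~Traschen, Strings and other distributional sources in general relativity, \emph{Phys. Rev. D} 36 (1987), 1017--1031.

\bibitem[Lab]{Lab} M.-L.~Labbi, Double forms, curvature structures and the $(p,q)$-curvatures, \emph{Trans. Amer. Math. Soc.} 357 (2005).

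\bibitem[Nig]{Nig} E.~A.~Nigsch, Spacetimes with distributional semi-Riemannian metrics and their curvature, arXiv:1902.06470. Numbering and definitions refer to the arXiv text.

\bibitem[NV1]{NV1} E.~A.~Nigsch, J.~A.~Vickers, Nonlinear generalised functions on manifolds, arXiv:1910.03411.

\bibitem[NV2]{NV2} E.~A.~Nigsch, J.~A.~Vickers, A nonlinear theory of distributional geometry, arXiv:1910.03426.

\bibitem[SV]{SV} R.~Steinbauer, J.~A.~Vickers, On the Geroch--Traschen class of metrics, arXiv:0811.1376.

\bibitem[Tra]{Tra} J.~Traschen, Codimension two branes and distributional curvature, arXiv:0809.2923.

\bibitem[Vol]{Vol} A.~I.~Vol'pert, The spaces $BV$ and quasilinear equations, \emph{Mat. Sb.} 73 (1967).

\bibitem[VW]{VW} J.~A.~Vickers, J.~P.~Wilson, Invariance of the distributional curvature of the cone under smooth diffeomorphisms, \emph{Class. Quantum Grav.} 16 (1999), 579.

\bibitem[Wil]{Wil} J.~P.~Wilson, Distributional curvature of time-dependent cosmic strings, arXiv:gr-qc/9705032.

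\end{thebibliography}

\end{document}
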